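\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Global dynamics of $n$-dimensional Lotka-Volterra competition models:\\ founder control and a classification of competitive exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A community is under founder control if each species, once established alone, resists invasion by every other species. Zeeman conjectured, and van den Driessche and Zeeman proved in 1998, that three such species cannot stably coexist in a Lotka-Volterra competition model. We prove this exclusion principle for any number $n$ of species, and we allow time-periodic coefficients. More precisely, outside a closed set of initial points of Hausdorff dimension less than $n$, every solution converges to a single-species state. The main tool is a volume formula for unordered hypersurfaces. It does not require any description of the limit sets, and we show that the exceptional set can carry the dynamics of an arbitrary competitive Lotka-Volterra system. We then determine, for every $n$, which outcomes of the pairwise contests force an autonomous model to have a single survivor. There are exactly three types: founder control, an acyclic pattern in which one species invades all the others, and one further pattern with three species. Every other pattern is realized by a model with an attractor on which several species coexist.
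\end{abstract}

\section{Introduction}\label{sec:1}

The result of competition often depends on which species arrives first. Such priority effects are observed in many plant, animal and microbial communities (see Fukami \cite{Fukami}). In their strongest form, known as \emph{founder control}, no species can invade a habitat that is occupied by any one of its competitors. Every contest between two species then has a single survivor. It is much less clear what happens when many species are present together, because species that exclude each other in pairs may coexist in a larger community. How far pairwise contests predict the fate of a community has been tested in microbial experiments, with both positive \cite{FHG} and negative \cite{Chang} findings.

The standard setting for this question is the Lotka-Volterra competition model
\begin{equation}\label{LV}
\frac{dx_i}{dt}=x_i\Big(b_i(t)-\sum_{j=1}^n a_{ij}(t)x_j\Big),\qquad i=1,\dots,n,
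\end{equation}
where $n\ge2$, the coefficients are $\omega$-periodic and $a_{ij}\geq0$. It contains the classical autonomous model. It also contains the model with seasonal succession, in which the species compete during a good season and decline without interacting during a bad one. For $n=2$ the dynamics is well understood; see de Mottoni and Schiaffino \cite{dMS} and Hsu and Zhao \cite{HZ}.

For the autonomous model, Hirsch \cite{Hirsch} showed that all nontrivial orbits approach an invariant hypersurface, the carrying simplex. Zeeman \cite{Z93} used it to divide the three-species models into $33$ classes according to their boundary dynamics, and she conjectured that founder control rules out coexistence. Van den Driessche and Zeeman \cite{vdDZ} proved the conjecture. They showed that such a three-species model has no periodic orbits, so that Poincar\'e-Bendixson theory on the carrying simplex sends almost every orbit to a single-species equilibrium.

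To our knowledge, it has remained open whether the same exclusion principle holds for $n\ge4$, or for periodic models with $n\ge 3$. The results available in higher dimensions use additional structure. A symmetric interaction matrix gives a Lyapunov function (MacArthur \cite{MacArthur}). The extinction criteria of Zeeman \cite{Z95} and the global attraction criteria of Hou \cite{Hou} concern models with one globally attracting equilibrium, whereas founder control gives $n$ attractors. The exclusion principles of Hong and Pego \cite{HP} concern stable equilibria. For the closely related coordination games, Imhof \cite{Imhof} obtained convergence to a pure strategy in the presence of noise. The difficulty in the deterministic problem is that the carrying simplex is no longer a surface when $n\ge4$. Moreover, cycles and more complicated limit sets really do occur under founder control (Proposition \ref{prop:embed}), so one cannot argue by ruling them out.

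In this paper we settle the problem for all $n$. We first establish a volume formula (Theorem \ref{thm:volume}). In suitably scaled logarithmic coordinates, we move a hyperplane by the flow and project its image along the diagonal. The projection is injective because the system is competitive, and its Jacobian $J$ satisfies
\begin{equation}\label{intro-formula}
\frac{d}{dt}\log J=\sum_{i\neq j}\nu_i\,\Big(\frac{a_{ij}r_j}{r_i}-a_{jj}\Big)x_j .
\end{equation}
Here $r_i$ is the mean of $b_i$, and $\nu$ is a probability vector given by the normal of the moving hypersurface. The vector $\nu$ is not known explicitly, but the sign of each bracket is fixed by the boundary dynamics, and founder control makes all the brackets positive. Hence volume grows exponentially while two species are abundant, although the room available to it grows only polynomially. We deduce that, outside a closed set of dimension less than $n$, every solution converges to a single-species solution (Theorem \ref{thm:founder}). In particular, the replicator dynamics of any symmetric coordination game converges to a pure strategy from almost every initial state (Corollary \ref{cor:game}).

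We then classify the autonomous models by their invasion digraphs, which record the outcomes of all pairwise contests. We find all digraphs that force almost every orbit to converge to a single-species equilibrium, in every dimension (Theorem \ref{thm:class}). Apart from founder control, they are the acyclic digraphs in which one species invades all the others, and one digraph on three vertices. For the last two types, exclusion is essentially due to Zeeman \cite{Z93,Z95}. What is new in the classification is the first type and the completeness of the list.

The paper is organized as follows. Section \ref{sec:2} contains the notation and some basic estimates. The volume formula is proved in Section \ref{sec:3}. In Section \ref{sec:4} we prove the exclusion principle and the classification; five matrices needed for the latter are listed in the Appendix. Section \ref{sec:5} is a discussion.

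\section{Notation and preliminaries}\label{sec:2}

Let $\R^n_+$ be the nonnegative cone and $\dot\R^n_+$ its interior. Solutions in $\dot\R^n_+$ are called positive. We write $x\le y$ (resp.\ $x\ll y$) if $x_i\le y_i$ (resp.\ $x_i<y_i$) for all $i$. We set $\one=(1,\dots,1)^T$, and $\|\cdot\|$ is the maximum norm. For $x\in\R^n_+$, we denote by $x_{(2)}$ its second largest coordinate, counted with multiplicity. The mean of an $\omega$-periodic function $f$ is $\langle f\rangle$. An \emph{attractor} is a nonempty compact invariant set that is asymptotically stable.

The coefficients of \eqref{LV} are bounded, piecewise continuous and $\omega$-periodic, with $a_{ij}\ge0$. We always assume that
\begin{equation}\label{H}
r_i:=\langle b_i\rangle>0\quad(1\le i\le n),\qquad \big\langle \min_j a_{jj}\big\rangle>0. \tag{H}
\end{equation}
Put $\underline r=\min r_i$ and $\bar r=\max r_i$. The functions $B_i(t)=\int_0^t(b_i-r_i)\,ds$ are periodic. Replacing $x_i$ by $x_ie^{-B_i(t)}$ changes neither the initial points nor the convergence of one solution to another. It transforms \eqref{LV} into
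\begin{equation}\label{NLV}
\dot x_i=r_ix_i\Big(1-\sum_{j=1}^n\alpha_{ij}(t)x_j\Big),\qquad \alpha_{ij}(t)=\frac{a_{ij}(t)e^{B_j(t)}}{r_i}.
\end{equation}
We work with \eqref{NLV} from now on, and set
\[
\sigma(t)=\min_j\alpha_{jj}(t),\qquad \bar\alpha=\sup_{i,j,t}\alpha_{ij}(t).
\]
By \eqref{H}, $\langle\sigma\rangle>0$. The $k$th positive axis carries a unique periodic solution $q_k(t)$. Its $k$th coordinate is $1/y_k^*(t)$, where
\[
y_k^*(t)=r_k\int_0^\infty e^{-r_ks}\alpha_{kk}(t-s)\,ds
\]
is the periodic solution of $\dot y=-r_ky+r_k\alpha_{kk}$. For autonomous models, $q_k$ is the $k$th axial equilibrium.

\begin{lemma}\label{lem:bounds}
There are constants $m,M>0$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item Every solution in $\R^n_+$ exists for $t\geq 0$, and $\|x(t)\|\le M$ for $t\ge\omega$.
\item For each compact $K\subset\R^n_+\setminus\{0\}$ there is $T_K\ge\omega$ such that $\|x(t)\|\ge m$ whenever $x(0)\in K$ and $t\ge T_K$.
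\item If $x_k(0)>0$ and $x_j(t)\to0$ for all $j\ne k$, then $x(t)-q_k(t)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\dot x_i\le r_ix_i$, solutions exist for $t\ge0$. If $x_i>0$, then $y=1/x_i$ satisfies $\dot y\ge-r_iy+r_i\sigma$. Hence $y(t)\ge r_ie^{-r_i\omega}\omega\langle\sigma\rangle$ for $t\ge\omega$, which gives (i).

The sum $N=\sum_ix_i$ satisfies $\dot N\ge\underline rN/2$ whenever $N\le1/(2\bar\alpha)$. This gives (ii) with $m=1/(2n\bar\alpha)$.

In (iii), the function $y=1/x_k$ is bounded by (ii), and
\[
\frac{d}{dt}(y-y_k^*)=-r_k(y-y_k^*)+r_ky\sum_{j\ne k}\alpha_{kj}x_j .
\]
The last term tends to zero, and therefore so does $y-y_k^*$.
\end{proof}

On $\dot\R^n_+$ we use the coordinates $v_i=r_i^{-1}\log x_i$, and we pass freely between $x$ and $v\in\R^n$. System \eqref{NLV} becomes
\begin{equation}\label{vsys}
\dot v_i=1-\sum_{j=1}^n\alpha_{ij}(t)x_j,\qquad x_j=e^{r_jv_j}.
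\end{equation}
Let $\varphi_t:\R^n\to\R^n$, $t\ge0$, be its solution map from time $0$ to time $t$. This map is $C^1$ and injective. By Lemma \ref{lem:bounds}(i), for each compact $K\subset\R^n$ there is a constant $C_K$ such that
\begin{equation}\label{linear}
\|\varphi_t(v)\|\le C_K(1+t),\qquad v\in K,\ t\ge0 .
\end{equation}
Below, $C_K$ denotes positive constants which may depend on $K$ but not on $t$.

The difference $d=v-v'$ of two solutions of \eqref{vsys} satisfies
\begin{equation}\label{diff}
\dot d=-\bar C(t)d,\qquad \bar C_{ij}=\alpha_{ij}r_j\int_0^1e^{r_j(v_j'+sd_j)}\,ds\ge0 .
\end{equation}
In reversed time, \eqref{diff} is a linear system with a nonnegative matrix. This gives the usual backward monotonicity of competitive systems (see \cite{Hirsch}).

\begin{lemma}\label{lem:order}
If $\varphi_t(v')\ll\varphi_t(v)$ for some $t\ge0$, then $v'\ll v$.
\end{lemma}

\section{The volume formula on unordered hypersurfaces}\label{sec:3}

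In this section we compute how the flow changes the volume of a hypersurface, as seen from the direction $\one$. Only \eqref{H} is assumed. Let
\[
\pi(v)=(v_1-v_n,\dots,v_{n-1}-v_n),\qquad L_c=\Big\{v\in\R^n:\sum_iv_i=c\Big\}.
\]
The kernel of $\pi$ is spanned by $\one$, and $\pi|_{L_c}:L_c\to\R^{n-1}$ is an affine isomorphism. Define
\[
g_{t,c}=\pi\circ\varphi_t\circ(\pi|_{L_c})^{-1}:\R^{n-1}\to\R^{n-1}.
\]
For $v\in L_c$ put $J(t,v)=\det Dg_{t,c}(\pi v)$. Thus $J(t,v)$ is defined for all $v\in\R^n$.

\begin{theorem}[Volume formula]\label{thm:volume}
Each map $g_{t,c}$ is injective. Along the solution $x(t)$ with initial point $v$ there are probability vectors $\nu(t)$, continuous in $t$, such that
\begin{equation}\label{volume}
J(t,v)=\exp\int_0^t\sum_{i\ne j}\nu_i(s)\big(\alpha_{ij}(s)-\alpha_{jj}(s)\big)r_jx_j(s)\,ds .
\end{equation}
Moreover, for each compact $K\subset\R^n$,
\begin{equation}\label{room}
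\int_KJ(t,v)\,dv\le C_K(1+t)^{n-1},\qquad t\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $v,v'\in L_c$ and $\varphi_t(v)-\varphi_t(v')=\lambda\one$. No two points of $L_c$ are related by $\ll$, so Lemma \ref{lem:order} gives $\lambda=0$. Hence $v=v'$, and $g_{t,c}$ is injective.

Let $W(t)=D\varphi_t(v)$. Then
\[
\dot W=-C(t)W,\qquad W(0)=I,\qquad C_{ij}(t)=\alpha_{ij}(t)r_jx_j(t)\ge0 .
\]
The vector $\eta(t)=\frac1n(W(t)^{-1})^T\one$ is normal to $\varphi_t(L_c)$ and solves $\dot\eta=C^T\eta$. Therefore $\eta(t)\ge\eta(0)\gg0$, and $\nu=\eta/(\eta\cdot\one)$ is a probability vector.

Choose $w_1,\dots,w_{n-1}\in L_0$ so that $\pi w_1,\dots,\pi w_{n-1}$ is the standard basis of $\R^{n-1}$. Subtracting the last row from the others shows that
\[
\det(\pi z_1,\dots,\pi z_{n-1})=\det(z_1,\dots,z_{n-1},\one)
\]
for all $z_1,\dots,z_{n-1}\in\R^n$. In particular, the linear functional $z\mapsto\det(w_1,\dots,w_{n-1},z)$ equals $1$ at $\one$. As it vanishes on $L_0$, it is $z\mapsto\frac1n\one\cdot z$. Consequently,
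\[
J=\det(Ww_1,\dots,Ww_{n-1},\one)=\det W\cdot\det(w_1,\dots,w_{n-1},W^{-1}\one)=(\eta\cdot\one)\det W .
\]
Thus $J>0$ and $J(0,v)=1$. By Liouville's formula,
\[
\frac{d}{dt}\log J=\nu^TC\one-\operatorname{tr}C=\sum_{i,j}\nu_i(C_{ij}-C_{jj}).
\]
The terms with $i=j$ vanish, and \eqref{volume} follows.

Since $g_{t,c}$ is injective, the change of variables formula and \eqref{linear} give
\[
\int_{\pi(K\cap L_c)}\det Dg_{t,c}(y)\,dy=\operatorname{vol}_{n-1}\big(\pi\varphi_t(K\cap L_c)\big)\le C_K(1+t)^{n-1}.
\]
The map $v\mapsto(\pi v,\sum_iv_i)$ is a linear isomorphism, and $c$ ranges over a bounded set. Integrating in $c$ proves \eqref{room}.
\end{proof}

\begin{remark}
When all $r_i$ are equal, the autonomous model projects onto a replicator equation, whose divergence in logarithmic coordinates is a classical tool (see Hofbauer and Sigmund \cite{HS}). A Dulac-type argument also underlies the three-species theorem in \cite{vdDZ}. Exponential growth of volume was compared with the slow motion of orbits in dual coordinates by Cheung and Piliouras \cite{CP}, in their work on learning in games. For unequal growth rates there is no projected equation, and the hypersurface is not known. The point of \eqref{volume} is that, after the scaling $v_i=r_i^{-1}\log x_i$, the hypersurface enters only through nonnegative weights.
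\end{remark}

\section{Dynamics of the $n$-dimensional models}\label{sec:4}

\subsection{Exclusion under founder control}

We say that \eqref{LV} is under \emph{founder control} if there is $\kappa>0$ such that
\begin{equation}\label{F}
a_{ij}(t)r_j\ge(1+\kappa)\,a_{jj}(t)r_i\qquad\text{for all $t$ and all $i\ne j$}. \tag{F}
\end{equation}
For \eqref{NLV} this reads $\alpha_{ij}\ge(1+\kappa)\alpha_{jj}$.

\begin{remark}\label{rem:F}
Suppose that $a_{ij}(t)=\theta(t)a^0_{ij}$ with constants $a_{ij}^0>0$. This covers the autonomous model, the model with arbitrary periodic growth rates, and seasonal succession, where $\theta=0$ in the bad season. If $x_j^*$ is the periodic solution of \eqref{LV} with species $j$ alone, then $\langle a_{jj}x_j^*\rangle=r_j$. The rate at which species $i$ invades it is therefore
\[
\langle b_i-a_{ij}x_j^*\rangle=r_i-\frac{a^0_{ij}r_j}{a^0_{jj}} .
\]
So for these models, \eqref{F} says exactly that all pairwise invasion rates are negative.
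\end{remark}

We first find regions in which the winner is already decided.

\begin{lemma}\label{lem:trap}
Assume \eqref{F}. There are constants $L,\delta>0$ such that the open sets
\[
\mathcal T_k=\{x\in\dot\R^n_+:\ v_i-(1+\kappa)v_k<-L\ \text{ for all } i\ne k\}
\]
have the following properties.
\begin{enumerate}[{\rm(i)}]
\item If $x(t_0)\in\mathcal T_k$ for some $t_0\ge\omega$, then $x(t)\in\mathcal T_k$ for all $t\ge t_0$, and $x(t)-q_k(t)\to0$.
\item If $x\in\dot\R^n_+\setminus\bigcup_k\mathcal T_k$ and $\|x\|\ge m$, then $x_{(2)}\ge\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_{ik}=v_i-(1+\kappa)v_k$ for $i\neq k$. By \eqref{vsys} and \eqref{F},
\begin{align*}
\dot h_{ik}&=-\kappa-\big(\alpha_{ik}-(1+\kappa)\alpha_{kk}\big)x_k+\sum_{j\ne k}\big((1+\kappa)\alpha_{kj}-\alpha_{ij}\big)x_j\\
&\le-\kappa+(1+\kappa)\bar\alpha\sum_{j\ne k}x_j .
\end{align*}
We also have
\begin{equation}\label{xi}
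x_i=e^{r_ih_{ik}}\,x_k^{(1+\kappa)r_i/r_k}.
\end{equation}
Hence we can fix $L$ so large that, for every $k$, the conditions $x\in\mathcal T_k$ and $x_k\le M$ imply $(1+\kappa)\bar\alpha\sum_{j\ne k}x_j\le\kappa/2$. For $t\ge\omega$ we then have $\dot h_{ik}\le-\kappa/2$ as long as the solution is in $\mathcal T_k$. So the solution stays in $\mathcal T_k$, and $x_i\to0$ for $i\ne k$ by \eqref{xi}. Lemma \ref{lem:bounds}(iii) completes the proof of (i).

For (ii), let $x_k\ge m$ be the largest coordinate of $x$. Since $x\notin\mathcal T_k$, there is $i\ne k$ with $h_{ik}\ge-L$. By \eqref{xi},
\[
x_{(2)}\ge x_i\ge e^{-r_iL}m^{(1+\kappa)r_i/r_k}.
\]
Let $\delta$ be the minimum of the right-hand side over $i$ and $k$.
\end{proof}

Let $\mathcal B_k$ be the set of initial points in $\dot\R^n_+$ for which $x(t)-q_k(t)\to0$, and let
\[
\mathcal E=\dot\R^n_+\setminus(\mathcal B_1\cup\dots\cup\mathcal B_n).
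\]

\begin{theorem}[Exclusion principle]\label{thm:founder}
Let $n\ge2$ and assume \eqref{H} and \eqref{F}.
\begin{enumerate}[{\rm(i)}]
\item The sets $\mathcal B_1,\dots,\mathcal B_n$ are open and nonempty.
\item There is $\gamma>0$ such that, for each compact $K\subset\dot\R^n_+$ and all $t\ge\omega$,
\[
\operatorname{vol}_n\Big\{x(0)\in K:\ x(t)\notin\bigcup_k\mathcal T_k\Big\}\le C_K(1+t)^{n-1}e^{-\gamma t}.
\]
\item The set $\mathcal E$ is closed in $\dot\R^n_+$ and has Hausdorff dimension less than $n$.
\end{enumerate}
In particular, for an open dense set of initial points of full Lebesgue measure, exactly one species survives, and the solution converges to the periodic solution of that species.
\end{theorem}

\begin{proof}
(i) A positive solution with $x(t)-q_k(t)\to0$ eventually lies in $\mathcal T_k$. Together with Lemma \ref{lem:trap}(i), this shows that $\mathcal B_k$ consists of the initial points whose solution is in $\mathcal T_k$ at some time $t\ge\omega$. Thus $\mathcal B_k$ is open. If $x(0)\in\dot\R^n_+$ is close enough to $q_k(0)$, then $x(\omega)\in\mathcal T_k$ by continuous dependence. Thus $\mathcal B_k\neq\emptyset$.

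(ii) The change from $x$ to $v$ is a diffeomorphism, so we may measure volume and dimension in the coordinates $v$. For each $i$ we have $\sum_{j\ne i}x_j\ge x_{(2)}$. Also $\alpha_{ij}-\alpha_{jj}\ge\kappa\sigma$ for $i\ne j$. Since $\nu$ is a probability vector, \eqref{volume} gives
\begin{equation}\label{lower}
J(t,v)\ge\exp\Big(\kappa\underline r\int_0^t\sigma(s)\,x_{(2)}(s)\,ds\Big).
\end{equation}
Let $U_t$ be the set in (ii). It suffices to consider $t\ge T_K$. By Lemma \ref{lem:trap}(i), a solution starting in $U_t$ is outside $\bigcup_k\mathcal T_k$ throughout $[\omega,t]$. Lemmas \ref{lem:bounds}(ii) and \ref{lem:trap}(ii) then give $x_{(2)}\ge\delta$ on $[T_K,t]$. Hence
\[
J(t,v)\ge C_K^{-1}e^{\gamma t}\quad\text{on }U_t,\qquad\text{where }\gamma=\kappa\underline r\delta\langle\sigma\rangle .
\]
Now (ii) follows from \eqref{room}.

(iii) The set $\mathcal E$ is closed by (i). Let $K$ be a closed ball in the coordinates $v$, and let $K'$ be its closed $1$-neighborhood. For $s\ge\omega$, the matrix in \eqref{diff} has norm at most $\Lambda=n\bar\alpha\bar rM$. For solutions starting in $K'$, it is uniformly bounded on $[0,\omega]$. By Gronwall's inequality, there is $D\ge1$ such that
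\[
\|\varphi_s(v)-\varphi_s(v')\|\le De^{\Lambda s}\|v-v'\|,\qquad v,v'\in K',\ s\ge0 .
\]
Put $\rho_t=D^{-1}e^{-\Lambda t}$. Let $v\in\mathcal E\cap K$ and $\|v'-v\|\le\rho_t$. On $[0,t]$, the corresponding solutions satisfy $x_i'\ge e^{-\bar r}x_i$ for all $i$. The solution $x$ is outside $\bigcup_k\mathcal T_k$ at all times $s\geq\omega$, so $x'_{(2)}\ge e^{-\bar r}\delta$ on $[T_K,t]$. By \eqref{lower},
\[
J(t,v')\ge C_K^{-1}e^{\gamma_1t},\qquad \gamma_1=e^{-\bar r}\gamma .
\]
Applying \eqref{room} to $K'$, we find that the $\rho_t$-neighborhood of $\mathcal E\cap K$ has volume at most $C_K(1+t)^{n-1}e^{-\gamma_1t}$. Hence the upper box dimension of $\mathcal E\cap K$ is at most $n-\gamma_1/\Lambda$. This bound does not depend on $K$, and countably many balls cover $\mathcal E$. Therefore $\dim_H\mathcal E\le n-\gamma_1/\Lambda$.
\end{proof}

\begin{corollary}\label{cor:game}
Let $U=(u_{ij})$ be the payoff matrix of a symmetric game in which every pure strategy is a strict Nash equilibrium, that is, $u_{jj}>u_{ij}$ for all $i\ne j$. Then the solution of the replicator equation
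\[
\dot p_i=p_i\big((Up)_i-p\cdot Up\big)
\]
converges to a pure strategy for almost every initial point in the probability simplex.
\end{corollary}

\begin{proof}
Take $r_i=1$ and $\alpha_{ij}=1+u_{jj}-u_{ij}$ in \eqref{NLV}, so that \eqref{F} holds. With $N=\sum_ix_i$ and $p=x/N$, a direct calculation gives
\[
\dot p_i=Np_i\big((Up)_i-p\cdot Up\big).
\]
By Lemma \ref{lem:bounds}, $N$ is bounded and bounded away from $0$ along each positive solution. So $p$ solves the replicator equation after a change of time which maps $[0,\infty)$ onto itself. If this solution does not converge to a vertex, then the whole ray through $p(0)$ lies in $\mathcal E$. As $\mathcal E$ is null, such points $p(0)$ form a null subset of the simplex.
\end{proof}

For $n=3$, every orbit of an autonomous model under founder control converges to an equilibrium \cite{vdDZ}. The next result shows that this stronger statement does not extend to all dimensions.

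\begin{proposition}\label{prop:embed}
Every autonomous system
\begin{equation}\label{small}
\dot y_i=r_iy_i\Big(1-\sum_{j=1}^kc_{ij}y_j\Big),\qquad r_i,c_{ij}>0,\quad 1\le i\le k,
\end{equation}
is linearly conjugate to the restriction of a $2k$-species model under founder control to an invariant subspace. Its positive solutions correspond to solutions in $\mathcal E$.
\end{proposition}

\begin{proof}
Label the species by $(i,\pm)$, and give both copies of $i$ the growth rate $r_i$. Fix $0<\varepsilon<\min c_{ij}$. For signs $s,s'$, set
\[
\alpha_{(j,s),(j,s)}=\varepsilon,\qquad \alpha_{(j,-s),(j,s)}=2c_{jj}-\varepsilon,\qquad \alpha_{(i,s),(j,s')}=c_{ij}\quad(i\ne j).
\]
All off-diagonal entries exceed $\varepsilon$, so \eqref{F} holds. The subspace $x_{(i,+)}=x_{(i,-)}=y_i/2$ is invariant, and on it the model reduces to \eqref{small}. It is closed and contains no axial equilibrium.
\end{proof}

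For example, the three-species limit cycles in \cite{Z93} give nonconstant positive periodic orbits under founder control with six species.

\subsection{Classification via the boundary dynamics}

From now on \eqref{NLV} is autonomous, with $\alpha_{ij}>0$ and $\alpha_{ij}\ne\alpha_{jj}$ for $i\ne j$. The eigenvalues at $q_j$ are $-r_j$ and the invasion rates $r_i(1-\alpha_{ij}/\alpha_{jj})$, $i\ne j$.

\begin{definition}
The \emph{invasion digraph} of the model has vertices $1,\dots,n$, and an arc $i\to j$ if species $i$ invades $q_j$, that is, if $\alpha_{ij}<\alpha_{jj}$. A digraph $G$ without loops is \emph{exclusive} if, in every model with invasion digraph $G$, almost every positive solution converges to an axial equilibrium.
\end{definition}

Two opposite arcs count as a directed cycle of length two. A \emph{source} is a vertex with no incoming arc. We write $G[S]$ for the subgraph induced on $S$.

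\begin{theorem}[Classification]\label{thm:class}
A digraph $G$ on $n\ge2$ vertices is exclusive if and only if it is of one of the following types.
\begin{enumerate}[{\rm(I)}]
\item $G$ has no arcs.
\item $G$ has no directed cycle, and some vertex has an arc to every other vertex.
\item $n=3$ and, up to relabeling, the arcs of $G$ are $1\to3$ and $2\to3$.
\end{enumerate}
Every other $G$ is the invasion digraph of a model with an attractor in $\R^n_+$ on which some two species are bounded away from zero. If $G$ has no directed cycle, this attractor can be taken to be a hyperbolic equilibrium with three or four species.
\end{theorem}

We recall three known results. The first is the Butler-McGehee lemma.

\begin{lemma}[\cite{FW}]\label{lem:BM}
Suppose that a compact omega-limit set $\Omega$ contains a hyperbolic equilibrium $q$, and $\Omega\ne\{q\}$. Then $\Omega$ contains a point of the stable manifold of $q$ other than $q$.
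\end{lemma}

\begin{lemma}[Jansen \cite{Jansen}; see also \cite{HS}]\label{lem:Jansen}
Suppose that there is $p\gg0$ such that $\sum_ip_ir_i(1-\sum_j\alpha_{ij}x_j)>0$ at every equilibrium $x\in\partial\R^n_+$. Then the model is permanent. Hence there is a compact invariant set in $\dot\R^n_+$ which attracts every compact subset of $\dot\R^n_+$.
\end{lemma}

\begin{lemma}[Fisher and Fuller \cite{FF}]\label{lem:FF}
Let $A$ be a real $k\times k$ matrix with a nested sequence of positive principal minors of orders $1,\dots,k$. Then there is a diagonal matrix $R$ with positive diagonal such that all eigenvalues of $RA$ are positive.
\end{lemma}

Type (I) is exclusive by Theorem \ref{thm:founder}. The argument for type (II) is the one used by Zeeman \cite{Z95}. For type (III), the case in which all boundary equilibria are hyperbolic is part of her classification \cite{Z93}, and we give a direct proof that covers all parameters. In the next two proofs we rescale the $x_j$ so that $\alpha_{jj}=1$.

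\begin{proposition}\label{prop:II}
Suppose that $G$ is of type {\rm(II)} and vertex $1$ has an arc to every other vertex. Then every positive solution converges to $q_1$.
\end{proposition}

\begin{proof}
Vertex $1$ is a source, since $G$ has no cycle. Number the other vertices so that all arcs go from smaller to larger indices. Then $\alpha_{1j}<1$ for $j>1$, and $\alpha_{ij}>1$ for $j<i$. For $k\ge2$ it follows that $\alpha_{1j}<\alpha_{kj}$ whenever $j\le k$. So there are $c,C>0$ with
\[
\frac{d}{dt}(v_k-v_1)=\sum_j(\alpha_{1j}-\alpha_{kj})x_j\le-c\sum_{j\le k}x_j+C\sum_{j>k}x_j .
\]
If $x_j\to0$ for all $j>k$, the right-hand side is eventually at most $-cm/2$. Since $v_1$ is bounded above, $x_k\to0$. By downward induction this holds for all $k\ge2$, and Lemma \ref{lem:bounds}(iii) applies.
\end{proof}

\begin{proposition}\label{prop:III}
If $G$ is of type {\rm(III)}, then almost every positive solution converges to $q_1$ or to $q_2$.
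\end{proposition}

\begin{proof}
Here $\alpha_{12},\alpha_{21},\alpha_{31},\alpha_{32}>1$ and $\alpha_{13},\alpha_{23}<1$, so $q_1$ and $q_2$ are sinks. Let $\mathcal F$ be the set of points of $\dot\R^3_+$ that lie in neither of their basins. It is closed in $\dot\R^3_+$. We first claim that
\begin{equation}\label{persist}
\liminf_{t\to\infty}x_1(t)>0\quad\text{and}\quad\liminf_{t\to\infty}x_2(t)>0\qquad\text{if }x(0)\in\mathcal F .
\end{equation}
Indeed, the omega-limit set $\Omega$ of such a solution contains neither $0$ nor any point of the two basins. By Proposition \ref{prop:II} for two species, every point of $\R^3_+$ with $x_2=0<x_1$ converges to $q_1$, and every point with $x_1=0<x_2$ converges to $q_2$. Hence $\Omega\cap\{x_1x_2=0\}$ is a compact invariant subset of the open third axis, and so it is contained in $\{q_3\}$. This axis is the stable manifold of the hyperbolic equilibrium $q_3$. Thus $\Omega\ne\{q_3\}$, and Lemma \ref{lem:BM} shows that $q_3\notin\Omega$. This proves \eqref{persist}.

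For $i=1,2$ we have
\begin{equation}\label{mij}
\frac{d}{dt}(v_i-v_3)=\sum_{j=1}^3\mu_{ij}x_j,\qquad \mu_{ij}=\alpha_{3j}-\alpha_{ij},
\end{equation}
and $\mu_{11},\mu_{22},\mu_{13},\mu_{23}>0$.

\emph{Case 1: $\mu_{12}\ge0$ or $\mu_{21}\ge0$.} By symmetry, let $\mu_{12}\ge0$. For $x(0)\in\mathcal F$, \eqref{persist} and \eqref{mij} give $v_1-v_3\to\infty$, and hence $x_3\to0$. Thus $\Omega$ is a compact invariant subset of the open quadrant in the plane $x_3=0$, and it avoids both basins. The two-species model in this plane is bistable. The complement of its two basins in the open quadrant is the stable curve of a saddle $z$, whose only nonempty compact invariant subset is $\{z\}$. So $x(t)\to z$. By \eqref{mij}, the invasion rate of species $3$ at $z$ is negative. Hence $z$ is hyperbolic in $\R^3$, and $\mathcal F$ lies in its two-dimensional stable manifold, which is null.

\emph{Case 2: $\mu_{12}<0$ and $\mu_{21}<0$.} Let $v,v'$ be solutions such that $d=v-v'$ starts at $\lambda(1,-1,0)$ with $\lambda>0$. Put $\Delta_j=x_j-x_j'$, which has the sign of $d_j$. By Lemma \ref{lem:order} and uniqueness,
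\[
\max_jd_j\ge0\ge\min_jd_j\quad\text{and}\quad d\neq0\qquad\text{for all }t\ge0 .
\]
We claim that $d_1>d_3>d_2$ for all $t\ge0$. Consider the first time at which this fails; the three numbers cannot all be equal. If $d_1>d_3=d_2$, then $\Delta_1\ge0\ge\Delta_2,\Delta_3$, and $\Delta\ne0$. By \eqref{mij}, $\frac{d}{dt}(d_3-d_2)>0$, which is impossible at such a time. If $d_1=d_3>d_2$, then $\Delta_1,\Delta_3\ge0\ge\Delta_2$, and likewise $\frac{d}{dt}(d_1-d_3)>0$. This proves the claim. In particular, $\Delta_1\ge0\ge\Delta_2$ for all $t\ge0$.

The positive function
\[
w=\frac{d_1-d_3}{\mu_{13}}+\frac{d_3-d_2}{\mu_{23}}
\]
is bounded above and below by positive multiples of $d_1-d_2$. By \eqref{mij},
\[
\dot w=\Big(\frac{\mu_{11}}{\mu_{13}}-\frac{\mu_{21}}{\mu_{23}}\Big)\Delta_1-\Big(\frac{\mu_{22}}{\mu_{23}}-\frac{\mu_{12}}{\mu_{13}}\Big)\Delta_2\ge c(\Delta_1-\Delta_2)
\]
for some $c>0$. Suppose that both initial points are in $\mathcal F$. By \eqref{persist}, the functions $v_1,v_2,v_1',v_2'$ are bounded. So $w$ is bounded, while $\dot w\ge c'(d_1-d_2)\ge c''w$ with $c',c''>0$. This is a contradiction. Therefore $\mathcal F$ meets each line in the direction $(1,-1,0)$ at most once, and it is null by Fubini's theorem.
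\end{proof}

It remains to construct coexistence for all other digraphs.

\begin{proposition}\label{prop:acyclic}
Suppose that $G$ has no directed cycle and is not of type {\rm(I)}, {\rm(II)} or {\rm(III)}. Then some model with invasion digraph $G$ has a hyperbolic sink with three or four species.
\end{proposition}

\begin{proof}
We first find a set $S$ that contains a source $s$ of $G$ and such that $G[S]$ is, up to relabeling, one of the digraphs $G_1,\dots,G_5$ in Table \ref{table}. The digraph $G$ has a source because it is acyclic, and it has a non-source because it has an arc.

Suppose that there are a source $s$ and a non-source $t$ with no arc $s\to t$. Choose an arc $u\to t$, so that $u\ne s$, and let $S=\{s,u,t\}$. Then $G[S]$ is $G_2$ if $s\to u$ is an arc, and $G_1$ otherwise.

Otherwise, every source has an arc to every non-source. There are at least two sources, since $G$ is not of type (II). If there are at least three, then three sources and one non-source induce $G_3$. If there are exactly two, then there are at least two non-sources, since $G$ is not of type (III). The two sources and two non-sources induce $G_4$ or $G_5$, according to whether the non-sources are joined by an arc or not.

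Let $A$ be the matrix listed for $G[S]$, and let $\rho$ be its common row sum. Put $(\alpha_{ij})_{i,j\in S}=A/\rho$. The subsystem on $S$ has invasion digraph $G[S]$ and equilibrium $\one$. Its Jacobian there is $-RA/\rho$, where $R=\operatorname{diag}(r_i)_{i\in S}$. By the last column of Table \ref{table} and Lemma \ref{lem:FF}, the growth rates can be chosen so that this equilibrium is a hyperbolic sink of the subsystem.

Choose the remaining growth rates and coefficients in any way compatible with $G$, subject to $\alpha_{ks}>1$ for all $k\notin S$. This is possible because there is no arc $k\to s$, so $G$ only requires $\alpha_{ks}>\alpha_{ss}$. The invasion rate of each $k\notin S$ at our equilibrium is at most $r_k(1-\alpha_{ks})<0$. The full Jacobian is block triangular, so the equilibrium is a hyperbolic sink in $\R^n_+$.
\end{proof}

\begin{proposition}\label{prop:cyclic}
Suppose that $G$ has a directed cycle, and let $S$ be the vertex set of a shortest one. Then some model with invasion digraph $G$ has an attractor on which $x_j>0$ for all $j\in S$.
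\end{proposition}

\begin{proof}
Let $\ell=|S|\ge2$. By minimality, $G[S]$ has no arcs other than those of the cycle. Take $r_i=\alpha_{ii}=1$ for all $i$. For $i\ne j$, put
\[
\alpha_{ij}=
\begin{cases}
\frac12 & \text{if $i,j\in S$ and $i\to j$},\\
1+\frac1{4\ell} & \text{if $i,j\in S$ and $i\not\to j$},\\
1-\frac1{8\ell} & \text{if $\{i,j\}\not\subset S$ and $i\to j$},\\
2 & \text{if $\{i,j\}\not\subset S$ and $i\not\to j$}.
\end{cases}
\]
The invasion digraph is $G$. All row and column sums of $(\alpha_{ij})_{i,j\in S}$ are equal to
\[
\rho=\ell-\tfrac12+\tfrac{\ell-2}{4\ell}<\ell-\tfrac14 .
\]

Let $x$ be a boundary equilibrium of the subsystem on $S$. If $x\ne0$, its support induces an acyclic digraph, so it contains a vertex $i$ with no arc into the support. Then $1=\sum_j\alpha_{ij}x_j\ge\sum_jx_j$. Hence, whether or not $x=0$,
\[
\sum_{i\in S}\Big(1-\sum_{j\in S}\alpha_{ij}x_j\Big)=\ell-\rho\sum_{j\in S}x_j\ge\ell-\rho>0 .
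\]
By Lemma \ref{lem:Jansen}, the open face with support $S$ contains a compact invariant set $\mathcal A$ which attracts all compact subsets of that open face.

For $k\notin S$, the function $Q_k=x_k\prod_{j\in S}x_j^{-1/\ell}$ satisfies
\[
\dot Q_k=Q_k\Big(-\sum_{j\in S}\Big(\alpha_{kj}-\frac\rho\ell\Big)x_j+O\Big(\sum_{j\notin S}x_j\Big)\Big),
\]
and $\alpha_{kj}>\rho/\ell$ for $j\in S$. So there are $c>0$ and a compact neighborhood $\mathcal N$ of $\mathcal A$ in $\R^n_+$ on which $x_j>0$ for all $j\in S$, and $\dot Q_k\le-cQ_k$ for all $k\notin S$. The functions $Q_k$ are bounded on $\mathcal N$, so they vanish along any backward orbit that stays in $\mathcal N$. Such an orbit lies in a compact subset of the open face, and therefore in $\mathcal A$. A compact invariant set that contains every backward orbit staying in one of its compact neighborhoods is asymptotically stable (see Conley \cite{Conley}). Thus $\mathcal A$ is an attractor in $\R^n_+$.
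\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The three types are exclusive by Theorem \ref{thm:founder} and Propositions \ref{prop:II} and \ref{prop:III}. For any other $G$, Proposition \ref{prop:acyclic} or \ref{prop:cyclic} gives the required attractor. Its basin contains a nonempty open subset of $\dot\R^n_+$, and no solution in this basin converges to an axial equilibrium. Hence $G$ is not exclusive.
\end{proof}

\section{Discussion}\label{sec:5}

We have shown that founder control leads to a single survivor for any number of Lotka-Volterra competitors, in constant and in periodic environments. The conclusion holds for almost every initial point. Proposition \ref{prop:embed} shows that the remaining solutions can be as complicated as those of any competitive Lotka-Volterra model. The volume formula is effective because it uses only the signs of the pairwise invasion rates.

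Theorem \ref{thm:class} gives the exact reach of such pairwise information. For $n\ge4$, only founder control and an acyclic pattern with a dominant species guarantee a single survivor. In particular, if every pair is bistable except for one pair in which one species always wins, then stable coexistence is already possible for every $n\geq3$. More generally, emergent coexistence needs neither a coexisting pair nor a cycle of dominance: it occurs for every acyclic pattern outside our list.

Two questions remain. First, we do not know whether the exceptional set $\mathcal E$ of an autonomous four-species model under founder control can contain a nonconstant periodic orbit. Second, \eqref{volume} comes from a differential identity, and it does not apply directly to discrete-time models such as the Leslie-Gower and Ricker maps. It would be interesting to know whether founder control forces exclusion in those models for all $n$, assuming that they have a carrying simplex.

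\appendix
\section{The five minimal acyclic patterns}

Table \ref{table} lists the matrices used in Proposition \ref{prop:acyclic}. Each matrix $A=(A_{ij})$ is positive and has equal row sums, and $A_{ij}<A_{jj}$ exactly when $i\to j$ is a listed arc. The symbol $[I]$ denotes the principal minor with index set $I$. The last row of each $4\times4$ matrix is constant, so its minors are easily checked by subtracting the fourth column from the others.

\begin{table}[h]
\centering
\caption{Patterns that admit a stable positive equilibrium.}\label{table}
\medskip
\begin{tabular}{clcl}
\toprule
Digraph & Arcs & Matrix $A$ & Nested principal minors\\
\midrule
$G_1$ & $1\to3$ &
$\begin{pmatrix}2&6&1\\3&1&5\\4&2&3\end{pmatrix}$ &
$\begin{array}{l}[1]=2,\quad [13]=2,\\{} [123]=54\end{array}$\\ \addlinespace
$G_2$ & $1\to2,\ 2\to3$ &
$\begin{pmatrix}1&1&5\\4&2&1\\2&3&2\end{pmatrix}$ &
$\begin{array}{l}[2]=2,\quad [23]=1,\\{} [123]=35\end{array}$\\ \addlinespace
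$G_3$ & $1\to4,\ 2\to4,\ 3\to4$ &
$\begin{pmatrix}4&3&10&3\\12&2&5&1\\5&8&4&3\\5&5&5&5\end{pmatrix}$ &
$\begin{array}{l}[4]=[14]=[124]=5,\\{} [1234]=1760\end{array}$\\ \addlinespace
$G_4$ & $\begin{array}{@{}l}1\to3,\ 1\to4,\ 2\to3,\\ 2\to4,\ 3\to4\end{array}$ &
$\begin{pmatrix}5&11&4&4\\14&5&4&1\\9&6&5&4\\6&6&6&6\end{pmatrix}$ &
$\begin{array}{l}[4]=[14]=[134]=6,\\{} [1234]=72\end{array}$\\ \addlinespace
$G_5$ & $\begin{array}{@{}l}1\to3,\ 1\to4,\\ 2\to3,\ 2\to4\end{array}$ &
$\begin{pmatrix}5&14&1&4\\12&3&4&5\\8&4&5&7\\6&6&6&6\end{pmatrix}$ &
$\begin{array}{l}[4]=[14]=[134]=6,\\{} [1234]=1128\end{array}$\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
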